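\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Torsor structures on perfect matchings]{Kasteleyn cokernels and torsor structures on perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a plane bipartite graph which has a perfect matching, and let $K$ be a Kasteleyn matrix for $G$. The order of the abelian group $\coker K$ equals the number of perfect matchings of $G$, and Kuperberg asked whether a natural bijection, or a natural simply transitive action, lies behind this equality. Adapting Baker and Wang's construction of the Bernardi torsor, we give an explicit bijection from perfect matchings to $\coker K$. It depends on an initial edge at each white vertex, but only up to translation. Hence $\coker K$ acts simply transitively on the perfect matchings, and the action is determined by the embedding and the signs in $K$. Its generators are given by a process of rotor-routing type. The construction works for every bipartite graph with a Kasteleyn signing, planar or not, and it characterizes these signings.

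\medskip

We also show that the signs cannot be dispensed with. For the cube, and for infinitely many other plane bipartite graphs, no simply transitive action of any group on the perfect matchings is compatible with the rotations of the graph. For Temperley graphs, a suitable instance of our construction is the Bernardi torsor.
\end{abstract}

\maketitle

\section{Introduction}

If $G$ is a planar bipartite graph, one can attach signs to its edges so that the determinant of the signed biadjacency matrix $K$ counts the perfect matchings of $G$. This is the theorem of Kasteleyn \cite{Kas}, in the form given by Percus \cite{Per}. When $G$ has a perfect matching, the {\em Kasteleyn cokernel} $\coker K$ is therefore a finite abelian group with the same cardinality as the set $\M(G)$ of perfect matchings. These groups were studied by Kuperberg \cite{Ku02}, following questions of Propp \cite{Pro} about Smith normal forms. Domino tilings, lozenge tilings and plane partitions all fall within this setting.

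\medskip

Kuperberg asked whether there is a natural bijection between $\M(G)$ and $\coker K$, and suggested that one might instead look for a natural structure of {\em torsor}\footnote{A set is a torsor for a group if the group acts on it freely and transitively. A choice of one element then identifies the set with the group.} on $\M(G)$. The parallel question for spanning trees is well understood. The Picard group of a plane graph acts canonically on its spanning trees, both by rotor-routing \cite{HLMPPW,CCG} and through the bijections of Bernardi \cite{Ber}, and Baker and Wang \cite{BW} proved that these actions agree. Temperley's bijection \cite{KPW} turns spanning trees into perfect matchings of a special bipartite graph, and Taylor \cite{Tay} obtained a canonical action of the Kasteleyn cokernel for graphs of this form. We know of no earlier result for general plane bipartite graphs.

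\medskip

In this paper we answer Kuperberg's question for bipartite graphs. The answer is positive once the matrix $K$ is given, and negative if one asks for an action which depends on the plane graph alone. More precisely:

\begin{enumerate}
\item[(1)] (Theorem~\ref{thm:bijective}) A signing of a bipartite graph $G$, together with an ordering of the edges at each white vertex, gives an explicit map $\psi:\M(G)\to\coker K$. This map is bijective if and only if the signing is a Kasteleyn signing.
\item[(2)] (Theorem~\ref{thm:torsor}) The resulting action of $\coker K$ on $\M(G)$ depends only on the signs and the {\em cyclic} orderings. In particular, the perfect matchings of a plane bipartite graph form a torsor for the cokernel of each of its Kasteleyn matrices, with no further choices.
\item[(3)] (Theorem~\ref{thm:prisms}) There are infinitely many plane bipartite graphs for which no torsor structure on $\M(G)$ is invariant under the color-preserving rotations of $G$.
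\item[(4)] (Theorem~\ref{thm:bernardi}) For Temperley graphs, the construction with suitable cyclic orderings gives the Bernardi torsor.
\end{enumerate}

The obstruction in (3) is a half-turn; symmetry groups of odd order cause no difficulty (Corollary~\ref{cor:odd}). As an application of (2), the cokernel of a Gessel--Viennot matrix acts simply transitively on the systems of disjoint paths which its determinant counts (Corollary~\ref{cor:paths}).

\medskip

The idea we take from \cite{BW} is to read a group element off a combinatorial object by going around cyclic orderings from a chosen starting edge, and then to observe that moving the starting edge changes the answer by a constant. For spanning trees one goes around a single tour. For perfect matchings we go around each white vertex separately, adding up the signed neighbors met before the matched edge. As in \cite{BW}, the resulting action also has a description by rotors, and here we use that description to prove bijectivity.

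\medskip

Two further debts should be recorded. The sign invariant in Lemma~\ref{lem:invariants} is of a kind familiar from complementary pivoting; see \cite{VvS}. The map $\psi$ resembles the assignment of $\mathrm{Spin}^c$ structures to the generators of a Heegaard diagram, which is bijective for the strong diagrams of \cite{GL}, and it is related to the tilings of \cite{ABKS,BBY,DM} (see Remark~\ref{rem:tiling}). Our proofs do not use these works.

\medskip

Section~\ref{sec:background} fixes notation and recalls the results we quote. We prove (1) in Section~\ref{sec:bijective} and (2) in Section~\ref{sec:torsor}. Section~\ref{sec:signs} concerns the role of the signs and contains (3), and Section~\ref{sec:comparison} contains (4).

\section{Background}
\label{sec:background}

\subsection{Signings and cokernels}

Throughout, $G$ is a finite bipartite graph, possibly with parallel edges, which has at least one perfect matching. Its color classes are $B$ (black) and $W$ (white), and $b(e)$ is the black endpoint of an edge $e$. For $M\in\M(G)$ and $w\in W$, we write $M(w)$ for the edge of $M$ at $w$.

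\medskip

A {\em signing} is a function $\e:E(G)\to\{\pm1\}$. It determines the homomorphism
\[
K:\ZZ^W\to\ZZ^B,\qquad K(w)=\sum_{e\ni w}\e(e)\,b(e).
\]
We write $[b]$ for the class of $b\in B$ in $\coker K=\ZZ^B/K\ZZ^W$.

\medskip

Number the vertices of $W$ and of $B$, so that every bijection $\pi:W\to B$ has a sign. A perfect matching $M$ gives such a bijection $\pi_M$, and we put
\[
\sgn(M)=\sgn(\pi_M)\prod_{e\in M}\e(e).
\]
Then $\det K=\sum_M\sgn(M)$. We call $\e$ a {\em Kasteleyn signing}, and $K$ a {\em Kasteleyn matrix}, if all perfect matchings have the same sign. Since $\coker K$ has order $|\det K|$ when $\det K\ne0$ and is infinite otherwise,
\begin{equation}\label{eq:count}
\e\text{ is a Kasteleyn signing}\iff|\coker K|=|\M(G)|.
\end{equation}

\begin{theorem}[\cite{Kas,Per}]
Every planar bipartite graph has a Kasteleyn signing.
\end{theorem}

Many non-planar bipartite graphs have one as well; they are classified in \cite{RST,McC}.

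\subsection{Rotor structures}

A {\em rotor structure} on $G$ is a cyclic ordering of the edges at each white vertex. For an edge $e$ and $\delta\in\{\pm1\}$, let $e^\delta$ be the edge which follows $e$ (if $\delta=+1$) or precedes $e$ (if $\delta=-1$) at its white endpoint. Unless we say otherwise, a plane graph carries the counterclockwise rotor structure.

\subsection{The Bernardi torsor}
\label{sec:bernardi_background}

This subsection is needed only in Section~\ref{sec:comparison}. Let $H$ be a connected plane graph. Its Picard group $\Pic^0(H)$ is the group of degree zero divisors modulo the image of the Laplacian.

Fix a vertex $r$ and a corner at $r$. The {\em Bernardi tour} of a spanning tree $T$ starts in this corner and follows the boundary of a thin neighborhood of $T$, turning counterclockwise around each vertex. It crosses each edge outside $T$ twice, once near each endpoint. Let $\beta(T)$ be the divisor obtained by adding up, over these edges, the endpoint near which the first crossing occurs.

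\begin{theorem}[{\cite[Sections 3--5]{BW}}]\label{thm:BW}
The map $T\mapsto[\beta(T)]$ is a bijection from the spanning trees of $H$ to the divisor classes of degree $|E(H)|-|V(H)|+1$. The action of $\Pic^0(H)$ on spanning trees defined by $[\beta(g\cdot T)]=g+[\beta(T)]$ is independent of the starting corner.
\end{theorem}

\section{The map to the cokernel is bijective}
\label{sec:bijective}

In this section we fix a rotor structure and an arbitrary signing $\e$.

\subsection{Definition of the map}

Choose an {\em initial edge} at each white vertex. Let $e_1,\ldots,e_d$ be the edges at $w$ in cyclic order, with $e_1$ the initial edge, and set
\[
q_i=\sum_{j=1}^{i}\e(e_j)\,[b(e_j)]\in\coker K\qquad(0\le i\le d).
\]
Note that $q_d=q_0=0$, because $q_d$ is the class of $K(w)$. Put
\[
q(e_i,+1)=q_i,\qquad q(e_i,-1)=q_{i-1},\qquad \lambda(e)=q(e,-\e(e)).
\]
Thus $\lambda(e)$ is the signed sum of the neighbors met before $e$, with $e$ itself included when its sign is negative. We define
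\[
\psi:\M(G)\to\coker K,\qquad\psi(M)=\sum_{e\in M}\lambda(e).
\]

Let $\kappa(+1)=1$ and $\kappa(-1)=0$. For every edge $e$ and every $\delta\in\{\pm1\}$, the definitions give
\begin{align}
q(e,\delta)&=\lambda(e)+\kappa(\delta\e(e))\,[b(e)],\label{eq:ends}\\
q(e,\delta)&=q(e^\delta,-\delta).\label{eq:glue}
\end{align}
The second identity uses $q_d=q_0$ when we pass between $e_d$ and $e_1$.

\subsection{Pushes}

Fix $b\in B$ and $M\in\M(G)$. Informally, a {\em push} at $b$ makes the partner of $b$ turn to its next neighbor. That neighbor's partner is displaced and must turn as well, and so on until some white vertex turns to $b$. The signs decide the direction of each turn.

\medskip

Formally, a {\em state} is a triple $(\rho,w,\delta)$. Here $w\in W$ is the {\em active} vertex, $\delta\in\{\pm1\}$ is its direction, and $\rho$ assigns to each white vertex an incident edge. We require that the edges $\rho(u)$ with $u\ne w$ form a matching which covers $B\smallsetminus\{b\}$. The {\em initial state} is $(M,w_0,\e(M(w_0)))$, where $w_0$ is the partner of $b$ in $M$.

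\medskip

One step from $(\rho,w,\delta)$ is as follows. Let $e=\rho(w)$ and $e'=e^\delta$, and let $\rho'$ be obtained from $\rho$ by replacing $e$ with $e'$.
\begin{itemize}
\item If $b(e')=b$, then $\rho'$ is a perfect matching. We stop and set $\tau_bM=\rho'$.
\item Otherwise there is a unique $w'\ne w$ whose edge $f=\rho(w')$ has $b(f)=b(e')$. The next state is $(\rho',w',\delta')$, where
\begin{equation}\label{eq:rule}
\delta'=-\delta\,\e(e')\,\e(f).
\end{equation}
\end{itemize}

\begin{lemma}
The process stops.
\end{lemma}

\begin{proof}
A state $(\rho',w',\delta')$ arises from at most one state. Indeed, $w$ must be the other white vertex whose edge ends at $b(\rho'(w'))$; then \eqref{eq:rule} determines $\delta$, and $\rho(w)=\rho'(w)^{-\delta}$. The initial state arises from no state, since its active edge ends at $b$. Hence no state is repeated, and there are only finitely many states.
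\end{proof}

\begin{lemma}\label{lem:invariants}
Let $M'=\tau_bM$. If $\sgn(M')=\sgn(M)$, then $\psi(M')=\psi(M)+[b]$. If $\sgn(M')=-\sgn(M)$, then $\psi(M')=\psi(M)$.
\end{lemma}

\begin{proof}
Given a state $(\rho,w,\delta)$, let $\pi:W\to B$ be the bijection with $\pi(w)=b$ and $\pi(u)=b(\rho(u))$ for $u\ne w$. Define
\[
P=q(\rho(w),\delta)+\sum_{u\ne w}\lambda(\rho(u)),\qquad
S=\delta\,\sgn(\pi)\prod_{u\ne w}\e(\rho(u)).
\]
In the initial state we have $P=\psi(M)+[b]$ by \eqref{eq:ends}, and $S=\sgn(M)$.

\medskip

We claim that $P$ and $S$ are unchanged by a step which does not stop. Let $c=b(e')=b(f)$. By \eqref{eq:glue} and \eqref{eq:ends},
\[
q(e,\delta)=\lambda(e')+\kappa(-\delta\e(e'))\,[c],\qquad
q(f,\delta')=\lambda(f)+\kappa(\delta'\e(f))\,[c].
\]
The two coefficients of $[c]$ are equal by \eqref{eq:rule}. Therefore
\[
q(e,\delta)+\lambda(f)=\lambda(e')+q(f,\delta'),
\]
which says that $P$ is unchanged. As for $S$, the bijection $\pi$ changes by a transposition, the direction is multiplied by $-\e(e')\e(f)$, and the product of signs is multiplied by $\e(e')\e(f)$. These three factors multiply to $1$. This proves the claim.

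\medskip

Now consider the last state, and let $s=\delta\e(e')$. In this state $\pi=\pi_{M'}$, so $S=s\cdot\sgn(M')$. By \eqref{eq:glue} and \eqref{eq:ends} we also have $P=\psi(M')+\kappa(-s)[b]$. Comparing with the initial state gives
\[
\sgn(M')=s\cdot\sgn(M),\qquad\psi(M')=\psi(M)+\kappa(s)\,[b].\qedhere
\]
\end{proof}

\subsection{Bijectivity}

\begin{theorem}\label{thm:bijective}
The following are equivalent:
\begin{enumerate}
\item $\e$ is a Kasteleyn signing;
\item $\psi$ is injective;
\item $\psi$ is bijective.
\end{enumerate}
When they hold, we have
\begin{equation}\label{eq:push}
\psi(\tau_bM)=\psi(M)+[b]\qquad\text{for all }b\in B\text{ and }M\in\M(G).
\end{equation}
\end{theorem}

\begin{proof}
We first note that \eqref{eq:push} implies that $\psi$ is surjective. The image of $\psi$ is finite and non-empty. If translation by $[b]$ maps it into itself, then this translation permutes it. The classes $[b]$ generate $\coker K$, so the image is the whole group.

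\medskip

If (1) holds, then Lemma~\ref{lem:invariants} gives \eqref{eq:push}. So $\psi$ is surjective, and it is bijective by \eqref{eq:count}. Clearly (3) implies (2).

Finally, suppose that (2) holds. A push cannot change the sign of a matching, since by Lemma~\ref{lem:invariants} this would give two different matchings with the same image under $\psi$. Thus \eqref{eq:push} holds and $\psi$ is bijective. Now (1) follows from \eqref{eq:count}.
\end{proof}

\begin{example}
Let $G$ be the $2\times3$ grid, with edges $w_ib_j$ for $1\le i,j\le3$ and $|i-j|\le1$. Take
\[
K(w_1)=b_1+b_2,\qquad K(w_2)=-b_1+b_2+b_3,\qquad K(w_3)=-b_2+b_3,
\]
with the edges at each white vertex ordered as written. Then $\coker K\cong\ZZ/3$, with $[b_1]=-1$ and $[b_2]=[b_3]=1$. The matchings
\[
\{w_1b_1,w_2b_2,w_3b_3\},\quad\{w_1b_1,w_2b_3,w_3b_2\},\quad\{w_1b_2,w_2b_1,w_3b_3\}
\]
have $\psi=0,1,2$ respectively. In a push at $b_2$ applied to the first matching, $w_2$ turns forward to $b_3$, and then $w_3$ turns backward to $b_2$. The result is the second matching, in agreement with \eqref{eq:push}.
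\end{example}

\begin{remark}\label{rem:tiling}
There is a geometric picture behind Theorem~\ref{thm:bijective}. The points $q_0,\ldots,q_d$ are the corners of a closed lattice path in the torus $\mathbb{R}^B/K\ZZ^W$, one path for each white vertex. Choose one segment from each path. Their sum is a full-dimensional unit cube exactly when the segments form a perfect matching $M$, and $\psi(M)$ is then the lowest corner of that cube. The theorem says that for a Kasteleyn signing these cubes tile the torus. This is analogous to the decomposition of a tropical Jacobian into cells indexed by spanning trees \cite{ABKS,BBY}, and to the signed tilings of \cite{DM}.
\end{remark}

\section{The Kasteleyn torsor}
\label{sec:torsor}

From now on $\e$ is a Kasteleyn signing, unless we say otherwise.

\subsection{Independence of the initial edges}

\begin{theorem}\label{thm:torsor}
Fix a rotor structure on $G$.
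\begin{enumerate}
\item The bijections $\psi$ arising from two choices of initial edges differ by a translation of $\coker K$.
\item The formula $g\cdot M=\psi^{-1}(g+\psi(M))$ defines a simply transitive action of $\coker K$ on $\M(G)$ which is independent of the initial edges. The generator $[b]$ acts by the push $\tau_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the initial edge at $w$ is moved from $e_1$ to $e_{i+1}$. Since $q_d=0$, this subtracts $q_i$ from $\lambda(e)$ for every edge $e$ at $w$. Each perfect matching has exactly one such edge, so $\psi$ changes by the constant $-q_i$. This proves (1). Part (2) follows from (1) and Theorem~\ref{thm:bijective}.
\end{proof}

We call this action the {\em Kasteleyn torsor}. The theorem shows in particular that the pushes are commuting permutations of $\M(G)$, and that the relations among them are generated by
\[
\prod_{e\ni w}\tau_{b(e)}^{\e(e)}=\mathrm{id}\qquad(w\in W).
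\]

\begin{corollary}\label{cor:plane}
Let $G$ be a plane bipartite graph with a perfect matching, and let $K$ be a Kasteleyn matrix for $G$. Then $\M(G)$ is a torsor for $\coker K$, by an action which depends only on the signs and the embedding. This action is respected by every isomorphism which preserves the colors, the signs and the counterclockwise orderings.
\end{corollary}

\begin{proof}
The definition of a push uses no other data.
\end{proof}

\subsection{Changing signs}

Negating the signs of all edges at one vertex turns a Kasteleyn signing into another. The effect on the torsor is as follows.

\begin{proposition}\label{prop:gauge}
\leavevmode
\begin{enumerate}
\item Negate the signs at a black vertex $b_0$, obtaining a matrix $K'$. The isomorphism $\theta:\coker K\to\coker K'$ which negates $b_0$ and fixes the other black vertices identifies the two actions.
\item Negate the signs at a white vertex and also reverse its cyclic ordering. Then the cokernel and the action are unchanged.
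\item Reverse all the cyclic orderings, keeping the signs. Then $g$ acts as $-g$ did before.
\end{enumerate}
\end{proposition}

\begin{proof}
We use primes for the new data. In (1) we have $q'(e,\delta)=\theta q(e,\delta)$. So $\lambda'(e)=\theta\lambda(e)$ if $b(e)\ne b_0$, while \eqref{eq:ends} gives $\lambda'(e)=\theta\lambda(e)-[b_0]$ if $b(e)=b_0$. Hence $\psi'=\theta\psi-[b_0]$.

In (2) the image of $K$ does not change. Listing the edges at the vertex as $e_d,\ldots,e_1$ and using $q_d=0$, we find $q'(e,\delta)=q(e,-\delta)$ for these edges. Hence $\lambda'=\lambda$.

For (3), apply (2) at every white vertex and then (1) at every black vertex.
\end{proof}

In particular, passing to the mirror image of a plane graph inverts the action.

\subsection{Disjoint paths}

Kuperberg \cite{Ku02} showed that the cokernels of Gessel--Viennot matrices can be studied as Kasteleyn cokernels. The same translation gives the following.

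\begin{corollary}\label{cor:paths}
Let $D$ be a finite acyclic digraph with distinct vertices $s_1,\ldots,s_k$ of in-degree zero and $t_1,\ldots,t_k$ of out-degree zero. Suppose that there is a system of $k$ vertex-disjoint paths from the $s_i$ to the $t_j$, and that every such system joins $s_i$ to $t_i$ for all $i$. Let $N_{ij}$ be the number of paths from $s_i$ to $t_j$. Then the quotient of $\ZZ^k$ by the rows of $N$ acts simply transitively on the set of these systems.
\end{corollary}

\begin{proof}
Let $I$ be the set of remaining vertices of $D$. Form a bipartite graph whose white vertices are the $s_i$ and a copy of $I$, and whose black vertices are the $t_j$ and another copy of $I$. Each arc $u\to v$ gives a positive edge from the white vertex $u$ to the black vertex $v$. The two copies of each $v\in I$ are joined by a negative edge.

As $D$ is acyclic, perfect matchings correspond to path systems, with the negative edges marking the unused vertices. Number the two color classes so that $s_i$ corresponds to $t_i$ and the two copies of $I$ correspond. A path through $m$ vertices of $I$ then contributes $(-1)^m$ to the sign of the matching, and an unused vertex contributes $-1$. So every matching has sign $(-1)^{|I|}$, and we have a Kasteleyn signing.

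The relation at $v\in I$ is $[v]=\sum_{v\to u}[u]$. By acyclicity these relations eliminate the generators in $I$, after which the relation at $s_i$ reads $\sum_jN_{ij}[t_j]=0$. Now apply Theorem~\ref{thm:torsor} with any rotor structure.
\end{proof}

For example, the usual encoding of tableaux by lattice paths \cite[\S7.16]{Sta} makes the semistandard tableaux of a given skew shape, with entries at most $m$, into a torsor for the cokernel of the Jacobi--Trudi matrix evaluated at $x_1=\cdots=x_m=1$.

\section{Symmetry and the dependence of the torsor on the signs}
\label{sec:signs}

By Proposition~\ref{prop:gauge}, a change of signs at a black vertex is harmless. A change at a white vertex leaves the group alone, but it usually changes the action.

\begin{proposition}
Suppose that at least three of the edges at $w\in W$ lie in perfect matchings. Then negating the signs at $w$, while keeping the rotor structure, changes the action of $\coker K$.
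\end{proposition}

\begin{proof}
Let $\psi'$ be the new bijection. The two actions agree if and only if $\psi-\psi'$ is constant. With the notation of Section~\ref{sec:bijective} at $w$, we have
\[
\psi(M)-\psi'(M)=q_{i-1}+q_i\qquad\text{when }M(w)=e_i.
\]

Let $p_i$ be the proportion of perfect matchings which contain $e_i$. The cofactor formula gives $p_i=\e(e_i)(K^{-1})_{w,b(e_i)}$. Taking the $w$-coordinate of $K^{-1}x$ defines a homomorphism $\chi:\coker K\to\QQ/\ZZ$, and $\chi(q_i)=p_1+\cdots+p_i$.

Let $i<j$ be the first two indices at which $p$ is positive. Then
\[
\chi(q_{j-1}+q_j)-\chi(q_{i-1}+q_i)=p_i+p_j.
\]
This lies strictly between $0$ and $1$, because a third index has positive $p$. So $\psi-\psi'$ is not constant.
\end{proof}

One might hope that a different construction avoids the signs. Any action determined by the plane bipartite graph alone would have to be compatible with its color-preserving rotations, in the following sense. An action of a group $A$ on $\M(G)$ is {\em compatible} with an automorphism $\gamma$ of $G$ if there is an automorphism $\phi$ of $A$ such that
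\[
\gamma(g\cdot M)=\phi(g)\cdot\gamma(M)\qquad\text{for all }g\in A\text{ and }M\in\M(G).
\]

\begin{theorem}\label{thm:prisms}
Let $k\ge2$ be even. Let $G$ be the prism over a $2k$-cycle, drawn as two concentric cycles joined by $2k$ rungs, and let $\gamma$ be the half-turn about the center. Then $\gamma$ preserves the colors, and no simply transitive action of a group on $\M(G)$ is compatible with $\gamma$.
\end{theorem}

\begin{proof}
The colors are preserved because $k$ is even. Suppose that a compatible action of $A$ exists and that $\gamma$ fixes a matching $M_0$. Then $\gamma$ fixes $g\cdot M_0$ if and only if $\phi(g)=g$. The fixed points of $\phi$ form a subgroup, so the number of $\gamma$-invariant perfect matchings divides $|\M(G)|$. We show that this is false.

\medskip

Between two consecutive rungs there is a {\em gap}, crossed by one inner and one outer edge. Each rung has two vertices, so the number of edges of a perfect matching crossing a gap has the same parity for all gaps.

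If this number is odd, the matching uses inner and outer edges alternately. There are two such matchings, and both are $\gamma$-invariant since $k$ is even. If it is even, the matching is determined by the gaps which it crosses twice. These may form any matching, not necessarily perfect, of a $2k$-cycle.

The number of matchings of an $m$-cycle is the Lucas number $L_m$ (with $L_2=3$), and the $\gamma$-invariant matchings of a $2k$-cycle correspond to the matchings of a $k$-cycle. Hence $G$ has $L_{2k}+2$ perfect matchings, of which $L_k+2$ are invariant. As $k$ is even, $L_{2k}+2=L_k^2$. This is congruent to $4$ modulo $L_k+2$, and $L_k+2\ge5$.
\end{proof}

The case $k=2$ is the cube: a half-turn fixes five of its nine perfect matchings. By contrast, symmetries of odd order can always be accommodated.

\begin{corollary}\label{cor:odd}
Suppose that $G$ has a Kasteleyn signing. Let $\Gamma$ be a group of odd order of automorphisms of $G$ which preserve the colors and a rotor structure. Then $G$ has a Kasteleyn signing whose torsor is compatible with every element of $\Gamma$.
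\end{corollary}

\begin{proof}
If $\e$ is a Kasteleyn signing, so is $\e\circ\gamma$ for each $\gamma\in\Gamma$. By the formula for $\sgn(M)$, a product of an odd number of Kasteleyn signings is again one. Thus $\prod_{\gamma\in\Gamma}\e\circ\gamma$ is a $\Gamma$-invariant Kasteleyn signing. For this signing we have $\gamma\tau_b=\tau_{\gamma(b)}\gamma$, and Theorem~\ref{thm:torsor} applies.
\end{proof}

It follows that the number of $\Gamma$-invariant perfect matchings, if non-zero, divides $|\M(G)|$. For rotations of plane graphs, divisibility results of this kind were obtained by factoring determinants in \cite{Ku98}.

\section{Comparison between the Kasteleyn and Bernardi torsors}
\label{sec:comparison}

Let $H$ be a connected plane graph without loops or bridges, with vertex set $V$, edge set $E$ and face set $F$. Fix a corner, and let $r$ and $f_0$ be its vertex and face. The {\em Temperley graph} $G$ has
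\[
W=E,\qquad B=(V\smallsetminus\{r\})\cup(F\smallsetminus\{f_0\}),
\]
and each $e\in E$ is joined to those of its endpoints and adjacent faces which lie in $B$.

Given a spanning tree $T$, match each vertex $v\ne r$ with the first edge on its path to $r$ in $T$. Match each face $f\ne f_0$ with the first edge crossed by its path to $f_0$ in the dual tree. The result is a perfect matching $M_T$, and $T\mapsto M_T$ is a bijection from the spanning trees of $H$ to $\M(G)$ \cite{KPW}.

\medskip

Orient the edges of $H$ arbitrarily. If $e$ has head $h$, tail $t$, left face $f$ and right face $f'$, put
\[
K(e)=h-t+f-f',
\]
where $r$ and $f_0$ are read as zero. Order the neighbors of the white vertex $e$ as $(h,t,f,f')$, omitting $r$ and $f_0$. Note that this is not the ordering given by the embedding of $G$.

\begin{theorem}\label{thm:bernardi}
The matrix $K$ is a Kasteleyn matrix, and $(v)-(r)\mapsto-[v]$ defines an isomorphism $\iota:\Pic^0(H)\to\coker K$. Under $\iota$ and the bijection $T\mapsto M_T$, the Kasteleyn torsor is the Bernardi torsor.
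\end{theorem}

\begin{proof}
Write $K=(\partial,\partial^\star)$, where $\partial$ takes values in $\ZZ^{V\smallsetminus\{r\}}$ and $\partial^\star$ in $\ZZ^{F\smallsetminus\{f_0\}}$. The map $\partial^\star$ is surjective because the dual graph is connected. Its kernel is the cycle lattice of the dual graph, which is the cut lattice of $H$, and $\partial$ maps the cut lattice onto the image of the reduced Laplacian. Hence
\[
\coker K\cong\ZZ^{V\smallsetminus\{r\}}/\partial(\ker\partial^\star)\cong\Pic^0(H).
\]
This shows that $\iota$ is an isomorphism. Since $|\Pic^0(H)|$ is the number of spanning trees, \eqref{eq:count} shows that $K$ is a Kasteleyn matrix.

\medskip

The values of $\lambda$ on the edges from $e$ to $h$, $t$, $f$ and $f'$ are
\[
0,\qquad[h]-[t],\qquad[h]-[t],\qquad0,
\]
respectively. Given $T$, let $c(e)=t$ if $M_T$ matches $e$ with $t$ or $f$, and let $c(e)=h$ otherwise. Then
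\begin{equation}\label{eq:temperley}
\psi(M_T)=\sum_{e\in E}\bigl([h(e)]-[c(e)]\bigr).
\end{equation}
As $e$ ranges over $T$, the vertex $c(e)$ ranges once over $V\smallsetminus\{r\}$.

\medskip

We claim that for $e\notin T$, the Bernardi tour from the chosen corner first crosses $e$ near $c(e)$; compare \cite{Yue}. The tour starts in $f_0$, and it meets the fundamental cycle of $e$ only at its two crossings of $e$. The face matched with $e$ lies on the side of this cycle which does not contain $f_0$. So the first crossing enters the matched face. The tour turns counterclockwise around each vertex, so it crosses $e$ from right to left near $t$ and from left to right near $h$. This proves the claim.

\medskip

It now follows from \eqref{eq:temperley} that for any two spanning trees,
\[
\psi(M_T)-\psi(M_{T'})=\iota\bigl([\beta(T)-\beta(T')]\bigr).
\]
By Theorems~\ref{thm:BW} and~\ref{thm:torsor}, the two actions agree.
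\end{proof}

We end with two questions which our methods leave open. The map $\psi$ is easy to evaluate, but we have not bounded the length of a push by a polynomial.

\begin{question}
Can $\psi^{-1}$ be computed in polynomial time for plane bipartite graphs?
\end{question}

A planar graph which is not bipartite has a skew-symmetric Kasteleyn matrix, whose determinant is the square of the number of perfect matchings. Theorem~\ref{thm:bijective} does not apply to it, because the terms of the determinant which contain odd cycles occur with both signs.

\begin{question}
Does the cokernel of such a matrix act simply transitively, by a comparable local rule, on ordered pairs of perfect matchings?
\end{question}

\end{document}
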